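# The flux phase of weakly doped fermions on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider free fermions on the square lattice at density $\nu=1/2-\delta$, in a $U(1)$ gauge field chosen to minimize their energy. For all small $\delta$, we prove that the best uniform field has flux exactly $\pm2\pi\nu$ per plaquette, as conjectured by Hasegawa, Lederer, Rice and Wiegmann. For arbitrary non-uniform fields, we show that doping raises the minimal energy by an amount of order $\delta^{3/2}$, with a constant at least 80% of the conjectured one. We obtain the conjectured constant itself among all fields whose mean flux differs from $\pi$ by at least $2\pi\delta$. The proofs combine a chessboard estimate with a sum rule derived from flux insertion.

## 1 Introduction

A magnetic field raises the energy of a single particle, but it can lower that of a Fermi sea on a lattice. Hasegawa, Lederer, Rice and Wiegmann [10] computed the energy of the Hofstadter model and proposed that it is smallest at one flux quantum per particle. The cusp at this flux, and expansions near rational fluxes, were studied in [12, 16]; the rigorous semiclassical analysis near a rational flux is in [11]. The stronger version of the conjecture, in which the flux may vary between plaquettes, was proved at half filling by Lieb [13] using reflection positivity; see also [14]. The densities $1/4$, $1/3$ and $1/5$ were treated recently in [17]. These results concern isolated densities. They do not cover a small doping of the half-filled band, the regime that originally motivated the problem.

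This paper studies that regime for the Hamiltonian
$$\mathcal H=-\sum_{|x-y|=1}T(x,y)\,c_x^*c_y,\qquad |T(x,y)|=1 .$$
We prove the uniform-field conjecture on an interval of densities around $1/2$. We also prove lower bounds for non-uniform fields, with no assumption of smallness or regularity. We do not prove the non-uniform conjecture in full: our bounds hold to leading order in the doping, and their constant is sharp only under a condition on the total flux.

A chemical potential destroys reflection positivity, so we use it only to obtain a priori estimates. Chessboard estimates [7] were used to bound the cost of flux defects in [8], and in the presence of a mass term in [3]. Here we apply them to a determinant with a site-dependent mass, and deduce that low-energy states cannot concentrate in space. This makes the chiral symmetry of the Dirac cones approximately valid in every field of low energy. Inserting a flux through the system then gives a sum rule, related to the trace identities of [9], and an index formula in the spirit of [1]. The energy bounds follow from these by Jensen's inequality.

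Section 2 defines the model and Section 3 states the two theorems. They are proved in Sections 4 and 5.

**Notations.** We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $\delta$ and of the gauge field. The constant may depend on parameters that stay fixed as $\delta\to0$. We set $\ell=\log(1/\delta)$. Spatial averages are denoted by $\langle\cdot\rangle$.

## 2 The model

### 2.1 Gauge fields and energies

A gauge field is a Hermitian nearest-neighbour matrix $T$ on $\mathbb Z^2$ with unimodular hoppings, periodic with some period $L$. We write its flux through the plaquette $p$ as $\pi+B_p$, with $B_p\in[-\pi,\pi)$. The trace per site is $\tau(A)=\langle A(x,x)\rangle$. Ranks and Schatten norms $\|\cdot\|_1,\|\cdot\|_2$ always refer to $\tau$.

We denote by $T_B$ the uniform field $B_p\equiv B$, and we allow every real $B$, with $\tau(A)=A(0,0)$. The subscript $0$ refers to the $\pi$-flux field $T_0$.

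The spectrum of $T$ is symmetric. Hence the ground state energy per site at density $\nu=1/2-\delta$ is
$$e(T,\nu)=\min_{0\le\gamma\le1,\ \tau\gamma=\nu}-\tau(T\gamma)=\max_{\mu\ge0}\Big\{\mu\delta-\tfrac12\tau\max(|T|,\mu)\Big\}.\tag{2.1}$$
It differs by $O(1/L)$ from the energy per site on the torus of side $L$. Since $e(T,1-\nu)=e(T,\nu)$, we take $\delta>0$. Put
$$e_0=e(T_0,\tfrac12),\qquad \mathcal V(T)=e(T,\tfrac12)-e_0,\qquad H=T^2/\delta .$$
Then (2.1) becomes
$$e(T,\nu)-e_0=\mathcal V(T)+\delta^{3/2}\max_{M\ge0}\Big\{M-\frac1{2\delta}\tau(M-\sqrt H)_+\Big\}.\tag{2.2}$$

The symbol of $T_0^2$ is $4\cos^2k_1+4\cos^2k_2$, so
$$\tau_0\,\mathbf 1(T_0^2\le\Lambda)\sim\Lambda/4\pi\qquad(\Lambda\to0).\tag{2.3}$$
A closed walk of length $n$ has amplitude $\pm\exp(i\sum_pn_pB_p)$. The sign is its amplitude for $T_0$, and the winding numbers $n_p$ satisfy $\sum_p|n_p|\le n^2/16$.

### 2.2 The Dirac algebra

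Write $T=X+X^*+Y+Y^*$, where $X,Y$ are the covariant unit shifts. Define
$$a=X+X^*,\quad b=Y+Y^*,\quad J_1=i(X-X^*),\quad J_2=i(Y-Y^*),\quad \Delta=a^2+b^2,\quad Z=\{a,b\},$$
$$S=\tfrac14(J_1+iJ_2),\qquad \Gamma=SS^*-S^*S=-\tfrac i8[J_1,J_2],\qquad W=\{\Gamma,T\}.$$
Then $T^2=\Delta+Z$ and
$$SS^*+S^*S=1-\Delta/8 .\tag{2.4}$$
In particular $\|S\|,\|\Gamma\|\le1$. The operator $\Delta$ preserves each coset of $2\mathbb Z^2$, while $Z$ and $\Gamma$ map each coset to a different one.

Let $\mathfrak B$ be the two-sided ideal generated by $XY+YX$ among noncommutative polynomials in $X^{\pm1},Y^{\pm1}$. We write $\equiv$ for equality modulo $\mathfrak B$. Every $V\in\mathfrak B$ has finite range and obeys $|V(x,y)|\lesssim\beta(x)$, where $\beta(x)$ is the sum of $|B_p|$ over a fixed neighbourhood of $x$.

Modulo $\mathfrak B$, the pair $a,J_1$ anticommutes with the pair $b,J_2$. Therefore $S^2\equiv(b^2-a^2)/16$. Using also $1-\Gamma=2S^*S+\Delta/8$, we find
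$$Z\equiv W\equiv0,\qquad (1-\Gamma)S\equiv-\tfrac1{16}(bJ_1b+i\,aJ_2a),\qquad 1-\Gamma^2\equiv\tfrac14\Delta-\tfrac1{16}ab^2a .\tag{2.5}$$

## 3 Results

Let
$$c_*=\frac{2\zeta(3/2)}{\sqrt\pi}=2.947\ldots,\qquad c_-=\frac{4\sqrt\pi}3=2.363\ldots$$
The field with flux $2\pi\nu$ is $T_{-2\pi\delta}$. We shall see that its energy is $e_0+(c_*+o(1))\delta^{3/2}$.

**Theorem 3.1 (Arbitrary fields).** *Let $\nu=1/2-\delta$. The following hold as $\delta\downarrow0$.*

1. *With the infimum taken over all gauge fields,*
$$(c_--o(1))\,\delta^{3/2}\le\inf_Te(T,\nu)-e_0\le(c_*+o(1))\,\delta^{3/2}.$$
2. *With the infimum taken over all gauge fields such that $|\langle B\rangle|\ge2\pi\delta$,*
$$\inf_Te(T,\nu)-e_0=(c_*+o(1))\,\delta^{3/2}.$$
3. *For any family of fields in item 2 with energy $e_0+(c_*+o(1))\delta^{3/2}$, the density of states of $H$, divided by $\delta$, converges vaguely to the measure with mass $2$ at $0$ and mass $4$ at each point $16\pi k$, $k\ge1$.*

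Item 2 includes every way of distributing one flux quantum per particle over the plaquettes. Item 3 says that an asymptotically optimal distribution must reproduce the relativistic Landau levels of the uniform one.

**Theorem 3.2 (Uniform fields).** *There is $\delta_0>0$ such that, for $|\nu-1/2|<\delta_0$, the energy at density $\nu$ is minimized among uniform fields exactly at the fluxes $\pm2\pi\nu$ modulo $2\pi$.*

**Remark 3.3.**

1. Keeping the flux at $\pi$ costs $(c_F+o(1))\delta^{3/2}$, where $c_F=4\sqrt{2\pi}/3=3.342\ldots$ Thus the $\pi$-flux phase is not optimal at any small nonzero doping.
2. The unrestricted conjecture predicts that $c_-$ can be replaced by $c_*$. Our sharp bound detects only the net flux, so it does not reach non-uniform fields with $|\langle B\rangle|<2\pi\delta$.

## 4 Proof of Theorem 3.1

For $\omega>0$, set
$$G_\omega=(T^2+\omega^2)^{-1},\qquad R_\omega=(T+i\omega)^{-1},\qquad O_\omega=TG_\omega,\qquad \rho_\omega(x)=\omega^2G_\omega(x,x).$$
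The function $\rho_\omega\le1$ increases with $\omega$. With $\Phi(\omega)=\tau_0\log(T_0^2+\omega^2)-\tau\log(T^2+\omega^2)$, we have
$$\mathcal V(T)=\frac1{2\pi}\int_0^\infty\Phi(\omega)\,d\omega .\tag{4.1}$$

### 4.1 Reflection positivity

Let $m=(m_x)$ be positive and periodic. Let $\mathcal L(m,T)$ be the limit of $N^{-1}\log\det(m+iT)$ on large tori with $N$ sites; it exists by Bloch decomposition. Put $f_0(\omega)=\frac12\tau_0\log(T_0^2+\omega^2)$.

The lattice is bipartite, so every principal minor of $iT$ is nonnegative. Hence $\det(m+iT)$ is a polynomial in the $m_x$ with nonnegative coefficients, and $\mathcal L$ is convex in the variables $\log m_x$. At $m\equiv\omega$, the logarithmic derivative of the determinant with respect to $\log m_x$ is $\rho_\omega(x)$.

The next lemma is a determinant form of Lieb's theorem; compare [5].

**Lemma 4.1 (Chessboard estimate).** *$\mathcal L(m,T)\le\langle f_0(m_x)\rangle$. In particular, $\Phi\ge0$.*

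*Proof.* Cut an even torus into two mirror halves, and choose a gauge in which the crossing hoppings equal $1$. Let $A_l,A_r$ be the restrictions of $m+iT$ to the halves. Let $g_l,g_r$ be the boundary blocks of their inverses. Then
$$\det(m+iT)=\det A_l\,\det A_r\,\det(1+g_lg_r).$$
Expanding in minors and applying Cauchy–Schwarz gives
$$|\det(1+g_lg_r)|^2\le\det(1+g_lg_l^*)\det(1+g_r^*g_r).$$
So $\det(m+iT)$ is at most the geometric mean of two determinants of the same kind, with halves $(A_l,A_l^*)$ and $(A_r^*,A_r)$. Each has reflected masses and flux $\pi$ in all cut plaquettes.

Consequently $\mathcal Z(m)=\max_T\det(m+iT)$ satisfies the reflection inequality for every cut. The abstract chessboard estimate [7, Theorem 4.1] then states that $\mathcal Z(m)\le\prod_x\mathcal Z(m_x\mathbf 1)^{1/N}$.

For constant $m$, choose a maximizer with as many $\pi$-flux plaquettes as possible. If some plaquette had another flux, cut through it. Both reflected fields would be maximizers, and one would have more $\pi$-flux plaquettes. Thus the maximizer has flux $\pi$ everywhere, and letting $N\to\infty$ proves the lemma. ∎

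For large $\omega$,
$$\Phi(\omega)=\sum_{k\ge2}\frac{(-1)^k}{k\,\omega^{2k}}\big(\tau T^{2k}-\tau_0T_0^{2k}\big).$$
The bracket equals $8\langle1-\cos B\rangle$ for $k=2$. By the walk expansion it is $O(k^416^k\langle B^2\rangle)$ in general. Since $\Phi\ge0$, (4.1) gives
$$\langle B^2\rangle\lesssim\mathcal V(T).\tag{4.2}$$

By (2.2), it suffices to prove our lower bounds for fields satisfying
$$\mathcal V(T)\le3\delta^{3/2}.\tag{4.3}$$
We assume (4.3) throughout this section, except in Subsection 4.4. It implies $\langle\beta^2\rangle\lesssim\delta^{3/2}$. In particular, the trace of any fixed word in $X^{\pm1},Y^{\pm1}$ converges to its $\pi$-flux value.

**Lemma 4.2 (No concentration).** *There is $C_1$ such that, for $\omega\ge\delta$ and $C_1\omega^2\ell\le\eta\le1$,*
$$\langle\rho_\omega\mathbf 1(\rho_\omega>\eta)\rangle\lesssim\delta^{3/2}(\ell/\eta)^{1/2},\qquad \langle\rho_\omega^2\,\mathbf 1(C_1\omega^2\ell<\rho_\omega\le\eta)\rangle\lesssim\delta^{3/2}(\ell\eta)^{1/2}.$$

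*Proof.* Put $\omega'=(\eta/C_1\ell)^{1/2}\ge\omega$. By (4.1), some $u\in[\omega',2\omega']$ has $\Phi(u)\lesssim\delta^{3/2}/\omega'$. Let $A=\{\rho_\omega>\eta\}$, and take $m=2u$ on $A$ and $m=u$ elsewhere. Convexity and Lemma 4.1 give
$$f_0(u)-\tfrac12\Phi(u)+(\log2)\langle\rho_u\mathbf 1_A\rangle\le\mathcal L(m,T)\le f_0(u)+\big(f_0(2u)-f_0(u)\big)\langle\mathbf 1_A\rangle .$$
By (2.3), $f_0(2u)-f_0(u)\lesssim u^2\ell$. This is at most $\eta/2$ if $C_1$ is large. On $A$ we have $\rho_u\ge\rho_\omega>\eta$, so
$$(\log2-\tfrac12)\langle\rho_\omega\mathbf 1_A\rangle\le\tfrac12\Phi(u).$$
This is the first bound. The second follows by summing it over dyadic values of $\eta$. ∎

### 4.2 Approximate chiral symmetry

Set $\varepsilon=\delta^{26/25}$, so that $\varepsilon\ell=o(\delta)$.

**Lemma 4.3.** *Fix $t>0$ and $V\in\mathfrak B$. For $\sqrt{t\delta}\le\omega\le\delta^{3/10}$,*
$$\|G_\omega^{1/2}VG_\omega^{1/2}\|_1\lesssim\varepsilon/\omega^2,\qquad\|\{\Gamma,O_\omega\}\|_1\lesssim\varepsilon/\omega .$$

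*Proof.* Let $A=\{\rho_\omega>\delta^{1/4}\}$. Write $V=V_1+V_2$ with $V_1=\mathbf 1_{A^c}V\mathbf 1_{A^c}$. By Lemma 4.2,
$$\operatorname{rank}V_2\lesssim\delta^{9/8}\ell^{1/2}\lesssim\varepsilon,\qquad\langle\rho_\omega^2\mathbf 1_{A^c}\rangle\lesssim\ell^2(\omega^4+\delta^{13/8}).$$
Expand $V_1$ in its matrix entries and use $\|G_\omega^{1/2}\delta_x\|^2=\rho_\omega(x)/\omega^2$. This gives
$$\|G_\omega^{1/2}V_1G_\omega^{1/2}\|_1\lesssim\omega^{-2}\langle\beta^2\rangle^{1/2}\langle\rho_\omega^2\mathbf 1_{A^c}\rangle^{1/2}\lesssim\omega^{-1}\ell\,(\delta^{21/20}+\delta^{17/16})\lesssim\varepsilon/\omega .$$
Together with the rank bound, this proves the first estimate.

For the second, take $V=W$ and note that
$$Q:=R_\omega^*\Gamma+\Gamma R_\omega=R_\omega^*WR_\omega,\qquad\|Q\|\le2/\omega .$$
Let $\Pi$ project onto the range of $R_\omega^*W_2R_\omega$. Then $Q=\Pi Q+(1-\Pi)R_\omega^*W_1R_\omega$, so $\|Q\|_1\lesssim\varepsilon/\omega$. The same holds with $R_\omega$ and $R_\omega^*$ exchanged. Finally, $O_\omega=(R_\omega+R_\omega^*)/2$. ∎

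### 4.3 Flux insertion and the sum rule

Define a positive measure $K$ on $[0,\infty)^2$ by
$$\int f(x)g(y)\,dK=\delta^{-1}\tau\big(f(H)\,S\,g(H)\,S^*\big).$$
By (2.4), for $f\ge0$,
$$\int\big(f(x)+f(y)\big)dK\le\delta^{-1}\tau f(H),\qquad\int\big(f(x)-f(y)\big)dK=\delta^{-1}\tau\big(\Gamma f(H)\big).\tag{4.4}$$
Let $\bar f(x,y)$ be the mean of $f$ on the interval between $x$ and $y$.

**Proposition 4.4 (Sum rule).** *If $f$ is continuous on $[0,\infty)$ and $z^2f(z)$ has a finite limit at infinity, then*
$$\lim_{\delta\to0}\int\bar f\,dK=\frac1{8\pi}\int_0^\infty f(z)\,dz .$$

*Proof.* The functions $(z+1)^2/(z+t)^2$, $t>0$, span a dense subspace of $C([0,\infty])$. By positivity of $K$, it suffices to treat $f(z)=(z+t)^{-2}$. In that case $\bar f=(x+t)^{-1}(y+t)^{-1}$, and the claim reads
$$k(\omega):=\omega^2\tau(SG_\omega S^*G_\omega)\to\frac1{8\pi},\qquad\omega=\sqrt{t\delta}.$$

Insert a flux by replacing $X$ with $e^{i\alpha}X$, or $Y$ with $e^{i\alpha}Y$. On the infinite lattice this is a gauge transformation, so $\tau\log(T+i\omega)$ does not change. Adding the second derivatives in $\alpha$ for the two directions gives
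$$16\,\tau(SR_\omega S^*R_\omega)=\sum_{j=1,2}\tau(J_jR_\omega J_jR_\omega)=-\tau(TR_\omega).$$
Since $R_\omega=O_\omega-i\omega G_\omega$, the real part of this identity is
$$k(\omega)=\tau(SO_\omega S^*O_\omega)+\tfrac1{16}\big(1-\omega^2\tau G_\omega\big).\tag{4.5}$$

Fix $\omega_0>0$, and let $P,Q\in\{O_\omega,O_{\omega_0},O_\omega-O_{\omega_0}\}$. These operators are bounded in modulus by $2G_\omega^{1/2}$. Lemma 4.3 therefore gives $\|QVP\|_1=o(1)$ for $V\in\mathfrak B$. Combined with $\|\{\Gamma,O_{\omega_0}\}\|_1\lesssim\delta^{3/4}$, it also gives $\|P\|\,\|\{\Gamma,Q\}\|_1=o(1)$.

Write $S=\Gamma S+D$, where $D=(1-\Gamma)S$. Moving $\Gamma$ through $Q$ yields
$$2\tau(SPS^*Q)=\tau(DPS^*Q)+\tau(SPD^*Q)+o(1).$$
By (2.5), the right side is bounded by
$$C\big(\|aP\|_2\|aQ\|_2+\|bP\|_2\|bQ\|_2\big)+o(1).$$
Moreover, $\|aP\|_2^2+\|bP\|_2^2=\|TP\|_2^2-\tau(PZP)=\|TP\|_2^2+o(1)$. Hence
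$$|\tau(SPS^*Q)|\le C\|TP\|_2\|TQ\|_2+o(1),$$
with $C$ absolute.

Now $\|TO_\omega\|,\|TO_{\omega_0}\|\le1$ and $0\le T(O_\omega-O_{\omega_0})\le\omega_0^2G_{\omega_0}\le1$. Subtracting (4.5) at $\omega$ and at $\omega_0$, we obtain
$$|k(\omega)-k(\omega_0)|\le C(\omega_0^2\,\tau G_{\omega_0})^{1/2}+o(1).$$
As $\delta\to0$, the traces at $\omega_0$ converge to their $\pi$-flux values, by polynomial approximation. At flux $\pi$, the operator $S$ commutes with $T_0^2=\Delta$, so
$$k(\omega_0)=\tfrac12\omega_0^2\,\tau_0\big((1-T_0^2/8)G_{\omega_0}^2\big).$$
By (2.3), this tends to $1/8\pi$ as $\omega_0\to0$, while $\omega_0^2\tau_0G_{\omega_0}\to0$. ∎

To use the sum rule we separate the high energies. For $\Omega>0$, define
$$\psi_\Omega(x)=\frac1\pi\int_0^\Omega\log\frac{x+\Omega^2/3}{x+u^2}\,du=\int_0^\infty e^{-sx}w_\Omega(s)\,ds,$$
where
$$w_\Omega(s)=\frac1{\pi s}\int_0^\Omega\big(e^{-su^2}-e^{-s\Omega^2/3}\big)du .$$
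Jensen's inequality gives $w_\Omega\ge0$, and $w_\Omega(s)=O(s)$ as $s\to0$. Also $w_\Omega(s)\le s^{-3/2}/(2\sqrt\pi)$, with convergence to this bound as $\Omega\to\infty$. Thus $\psi_\Omega$ is positive, decreasing and convex, $x^2\psi_\Omega(x)$ has a limit at infinity, and $\psi_\Omega''\to x^{-3/2}/4$ with domination. Equation (4.1) can be rewritten as
$$\mathcal V=\frac{\sqrt\delta}2\big(\tau\psi_\Omega(H)-\tau_0\psi_\Omega(H_0)\big)+\frac1{2\pi}\Big[\Omega\sqrt\delta\,\Phi\big(\Omega\sqrt{\delta/3}\big)+\int_{\Omega\sqrt\delta}^\infty\Phi\Big].\tag{4.6}$$
The square bracket is nonnegative by Lemma 4.1.

### 4.4 Uniform fields

Write
$$\theta_\delta(s)=\delta^{-1}\tau e^{-sH},\qquad\iota_\delta(s)=\delta^{-1}\tau(\Gamma e^{-sH}).$$
The Landau levels below are known from semiclassical analysis [11, 16]. We derive them in the form we need.

**Proposition 4.5.** *Let $T=T_B$ with $B/2\pi\delta\to r\in[0,\infty)$. Then*
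$$\theta_\delta(s)\to2r\coth(8\pi rs),\qquad\iota_\delta(s)\to-2r,\qquad\delta^{-3/2}\mathcal V\to c_*r^{3/2},$$
*and*
$$\delta^{-3/2}\big(e(T,\nu)-e_0\big)\to\mathcal E(r):=c_*r^{3/2}+4\sqrt\pi\,r^{3/2}\int_0^{1/r}\Big\lfloor\frac{u+1}2\Big\rfloor^{1/2}du .\tag{4.7}$$
*At $r=0$ the formulas are understood by continuity.*

*Proof.* The relation $XY=-e^{iB}YX$ gives $Z=8\tan(B/2)\,\Gamma$. For every $B$ we have $\|Z\|\le4|B|$.

The operator $\Delta-4$ is a hopping operator on the cosets of $2\mathbb Z^2$, with flux $4B$. Its walk expansion gives the diamagnetic inequality $\tau e^{-t\Delta}\le\tau_0e^{-t\Delta}\lesssim1/t$. Hence, for all $B$,
$$\tau\,\mathbf 1(T_B^2\le\Lambda)\lesssim\Lambda+|B| .\tag{4.8}$$

For a uniformly random closed walk of length $n$ on $\mathbb Z^2$, the signed area divided by $n$ converges in law, with limiting characteristic function $(u/4)/\sinh(u/4)$ [4, 15]. The return probability is asymptotic to $2/\pi n$ for even $n$. The same walk expansion therefore gives
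$$\delta^{-1}\tau e^{-s\Delta/\delta}\to2r/\sinh(8\pi rs).$$

Put $\kappa=8\tan(B/2)/\delta\to8\pi r$, so that $\Delta/\delta=H-\kappa\Gamma$. Then
$$e^{-sH}e^{s\kappa\Gamma}-e^{-s\Delta/\delta}=\kappa\int_0^se^{-(s-u)\Delta/\delta}\,[e^{-uH},\Gamma]\,e^{u\kappa\Gamma}\,du .$$
We have $\|\Gamma e^{i\xi T}-e^{-i\xi T}\Gamma\|\le|\xi|\,\|W\|\lesssim|\xi|\delta$. Integrating against a Gaussian gives $\|[e^{-uH},\Gamma]\|\lesssim\sqrt\delta$.

For $u\le s/2$, the first factor in the integral has trace norm $O(\delta)$. For $u\ge s/2$, apply the Leibniz rule to $e^{-uH}=(e^{-uH/2})^2$ and use (4.8). In both cases the integrand has trace norm $O(\delta^{3/2})$.

By (2.5) and (4.8), $\tau((1-\Gamma^2)e^{-sH})\lesssim\delta^2$. We may thus replace $e^{s\kappa\Gamma}$ by $\cosh s\kappa+\Gamma\sinh s\kappa$. Since $\tau(\Gamma e^{-s\Delta/\delta})=0$, we get
$$\theta_\delta\cosh s\kappa+\iota_\delta\sinh s\kappa\to\frac{2r}{\sinh(8\pi rs)},\qquad\theta_\delta\sinh s\kappa+\iota_\delta\cosh s\kappa\to0 .$$
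This proves the first two limits. For $r>0$, the rescaled density of states therefore converges to mass $2r$ at $0$ and mass $4r$ at each $16\pi rk$, $k\ge1$.

Next let $\omega^2\ge8|B|$, and put $F=(\Delta+\omega^2)^{-1/2}Z(\Delta+\omega^2)^{-1/2}$. Then $\|F\|\le1/2$ and $\tau F=0$. The diamagnetic inequality gives
$$\Phi(\omega)\le-\tau\log(1+F)\le\tau F^2\lesssim B^2/\omega^2 .$$
So the square bracket in (4.6) is $O(\delta^{3/2}/\Omega)$ for large $\Omega$. Let $\delta\to0$, using (4.8) for domination, and then let $\Omega\to\infty$. We obtain
$$\delta^{-3/2}\mathcal V\to\frac1{4\sqrt\pi}\int_0^\infty\Big(2r\coth(8\pi rs)-\frac1{4\pi s}\Big)\frac{ds}{s^{3/2}}=8\sqrt\pi\,|\zeta(-\tfrac12)|\,r^{3/2}=c_*r^{3/2}.\tag{4.9}$$
The integral is the standard Mellin transform of $(e^u-1)^{-1}-u^{-1}+\frac12$, and $\zeta(-\frac12)=-\zeta(\frac32)/4\pi$.

Finally, the maximum in (2.2) converges to the energy needed to place unit mass in the limiting levels, taken with half their weights. This is the second term of (4.7). ∎

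Since $\mathcal E(1)=c_*$, the upper bounds in Theorem 3.1 follow by taking $B/2\pi$ rational and slightly larger than $\delta$.

### 4.5 The index formula

**Proposition 4.6.** *Under (4.3), for every fixed $s>0$,*
$$\iota_\delta(s)=-(1+o(1))\frac{\langle B\rangle}{\pi\delta}+o(1).$$

*Proof.* Let $I(\omega)=\omega^2\tau(\Gamma G_\omega)$. Since $\tau\Gamma=0$, we have $I(\omega)=-\frac12\tau(WO_\omega)$.

**Step 1: $I(\omega)$ is almost constant.** We have
$$I(\omega)-I(\omega')=\tfrac12(\omega^2-\omega'^2)\,\tau\big(\{\Gamma,O_\omega\}O_{\omega'}\big).$$
By Lemma 4.3, this is $O(\varepsilon)$ for $\omega'\in[\omega,2\omega]$. Hence $I(\sqrt\delta)=I(\delta^{3/10})+O(\varepsilon\ell)$.

Moreover, $e^{-sH}-\delta G_{\sqrt\delta}=O_{\sqrt\delta}\,q(T)$ for a function $q$ with $|q|\lesssim\sqrt\delta$. Lemma 4.3 then gives $\tau(\Gamma e^{-sH})=I(\sqrt\delta)+O(\varepsilon)$.

**Step 2: evaluation at $\omega=\delta^{3/10}$.** Fix $x$, and let $\mathcal Q$ be the box of radius $\ell^2/\omega$ around it. Let $T'$ have the fluxes of $T$ in $\mathcal Q$, and flux $\pi$ outside. Choose the gauge of $T$ so that $T=T'$ in $\mathcal Q$.

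The Combes–Thomas bound $|R_\omega(x,y)|\le C\omega^{-1}e^{-c\omega|x-y|}$ [2, Chapter 10] shows that replacing $T$ by $T'$ changes the resolvent entries near $x$ by less than any power of $\delta$. We omit these errors.

The gradient of the lattice Green function is $O(1/(1+|z|))$. By Cauchy–Schwarz, the Coulomb gauge for $T'$ satisfies
$$\|T'-T_0\|\lesssim\min(v(x),1),\qquad v(x)^2=\ell\sum_{p\in\mathcal Q}B_p^2,\qquad\langle v^2\rangle\lesssim\ell^5\delta^{9/10}.$$
The resolvent identity and (2.3) give, for $y$ near $x$,
$$|O_\omega(y,x)-O^0_\omega(y,x)|\lesssim\ell^{1/2}\min(v(x),1)\,G_\omega(x,x)^{1/2},$$
where $O^0_\omega$ is the $\pi$-flux operator.

Because $|T_0|^{-1}$ has an integrable symbol, the entries of $O^0_\omega$ are bounded and converge as $\omega\to0$. Expanding $W\in\mathfrak B$ to first order in the fluxes, we get
$$\sum_yW(x,y)\,O_\omega^0(y,x)=\sum_pc_{p-x}(\omega)B_p+O(\beta^2+\beta v).$$
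The finitely many coefficients $c_{p-x}(\omega)$ are gauge-invariant quantities of $T_0$. They are therefore translation invariant, and they converge as $\omega\to0$.

Put $\tilde\rho=\rho_\omega\mathbf 1(\rho_\omega>C_1\omega^2\ell)$. Then $G_\omega(x,x)^{1/2}\lesssim\ell^{1/2}+\tilde\rho(x)^{1/2}/\omega$, and Lemma 4.2 gives $\langle\tilde\rho^2\rangle\lesssim\ell\delta^{3/2}$. By Hölder's inequality, the average of all the errors is at most
$$C\ell\Big[\langle\beta^2\rangle+\langle\beta^2\rangle^{1/2}\langle v^2\rangle^{1/2}+\omega^{-1}\langle\beta^2\rangle^{1/2}\langle v^2\rangle^{1/4}\langle\tilde\rho^2\rangle^{1/4}\Big]\lesssim\ell^4\delta^{21/20}=o(\delta).$$

Thus $I(\omega)=(c_0+o(1))\langle B\rangle+o(\delta)$, with a universal constant $c_0$. Periodic uniform fields with $r=1$ satisfy (4.3), because $c_*<3$. Proposition 4.5 then identifies $c_0=-1/\pi$. ∎

### 4.6 Conclusion

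**Item 1.** If $f\ge0$ is convex, then $f(x)+f(y)\ge2\bar f(x,y)$. Under the hypotheses of Proposition 4.4, equation (4.4) therefore gives
$$\liminf_{\delta\to0}\,\delta^{-1}\tau f(H)\ge\frac1{4\pi}\int_0^\infty f .\tag{4.10}$$

Fix $M>0$. Let $f=\psi_\Omega$ on $[4M^2,\infty)$, and continue it to $[0,4M^2]$ by its tangent line. As $\Omega\to\infty$, the nonnegative function $\psi_\Omega-f$ converges uniformly to
$$\Big(M-\sqrt x+\frac x{4M}\Big)\mathbf 1(x\le4M^2).$$
This limit dominates $(M-\sqrt x)_+$ and has integral $2M^3/3$. For $M'<M$ and large $\Omega$, we thus have $\psi_\Omega-(M'-\sqrt x)_+\ge f$.

Equations (2.2), (2.3), (4.6) and (4.10) now give
$$\liminf_{\delta\to0}\,\delta^{-3/2}\big(e(T,\nu)-e_0\big)\ge M'-\frac1{8\pi}\int(\psi_\Omega-f).$$
Let $\Omega\to\infty$ and then $M'\uparrow M$. The right side becomes $M-M^3/12\pi$, which equals $c_-$ at $M=2\sqrt\pi$.

**Item 2.** Take $f(z)=e^{-sz}$ and $\eta=s(y-x)/2$. Let $h(\eta)=\eta\coth\eta$, an even convex function. Then
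$$f(x)-f(y)=2\bar f\,\eta,\qquad f(x)+f(y)=2\bar f\,h(\eta).$$
Put $Z_s=2\int\bar f\,dK$. By Proposition 4.4, $Z_s\to1/4\pi s$. Equation (4.4) and Jensen's inequality for the probability measure $2\bar f\,dK/Z_s$ give
$$\theta_\delta(s)\ge Z_s\,h\big(\iota_\delta(s)/Z_s\big).$$
If $|\langle B\rangle|\ge2\pi\delta$, Proposition 4.6 gives $|\iota_\delta(s)|\ge2-o(1)$. Hence
$$\liminf_{\delta\to0}\theta_\delta(s)\ge2\coth(8\pi s).\tag{4.11}$$
By (4.6) and Fatou's lemma,
$$\liminf_{\delta\to0}\delta^{-3/2}\mathcal V\ge\frac12\int_0^\infty w_\Omega(s)\Big(2\coth(8\pi s)-\frac1{4\pi s}\Big)ds .$$
Letting $\Omega\to\infty$ and using (4.9), we conclude that
$$|\langle B\rangle|\ge2\pi\delta\quad\Longrightarrow\quad\mathcal V(T)\ge(c_*-o(1))\,\delta^{3/2}.\tag{4.12}$$
Together with (2.2), this proves item 2.

**Item 3.** By (4.6), the integrals $\int w_1\theta_\delta$ are bounded. Since $\theta_\delta$ is decreasing, it is bounded at each $s>0$. Every subsequence therefore has a further subsequence along which $\theta_\delta$ converges to a continuous function $\theta$.

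If the inequality (4.11) were strict for $\theta$ at some $s$, the preceding argument would improve the constant in (4.12) along that subsequence. This contradicts the assumed energy. Hence $\theta(s)=2\coth(8\pi s)$, and the continuity theorem for Laplace transforms [6] proves item 3. ∎

## 5 Proof of Theorem 3.2

At $\nu=1/2$ the claim follows from (4.2), which extends to irrational uniform fluxes by continuity. Let $\delta>0$. By complex conjugation we may assume $B\ge0$, and we write $B=2\pi r\delta$. We must show that $r=1$ is the only minimizer.

### 5.1 Fields away from the commensurate flux

For $r\ge1$ we have $\mathcal E(r)=c_*r^{3/2}$. For $r\le1$, concavity of the square root on each interval $[2k-1,2k+1]$ gives
$$\int_0^{1/r}\Big\lfloor\frac{u+1}2\Big\rfloor^{1/2}du\ge\int_1^{1/r}\sqrt{u/2}\,du .$$
Therefore
$$\mathcal E(r)\ge c_*r^{3/2}+c_F(1-r^{3/2}).$$
Since $c_F>c_*$, the continuous function $\mathcal E$ has its unique minimum at $r=1$.

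The convergence in (4.7) is uniform on $[0,2]$, because it holds along every convergent sequence of values of $r$. For $r\ge2$, apply (4.12) with $2\delta$ in place of $\delta$; it extends to irrational fluxes by continuity. It follows that, for any fixed $r_0>0$, all minimizers satisfy $|r-1|\le r_0$ once $\delta$ is small.

### 5.2 The gap and the Středa formula

From now on $r\in[0.9,1.1]$. Set $M_*=3c_*/2=4.42\ldots$ and $\mu=M_*\sqrt\delta$.

**Lemma 5.1.** *For small $\delta$, the operator $|T_B|$ has no spectrum in $[\sqrt\delta,\,6.5\sqrt\delta]$.*

*Proof.* Suppose that $\lambda$ in this interval belongs to the spectrum of $T_B$. Choose a unit vector $\phi$ with $\|(T-\lambda)\phi\|\le\delta^2$.

Since $\|W\|\lesssim\delta$, we have $T\Gamma\phi=-\lambda\Gamma\phi+O(\delta)$ and $(\phi,\Gamma\phi)=O(\sqrt\delta)$. By (2.5), $(\phi,(1-\Gamma^2)\phi)=O(\delta)$. Thus $\chi=(1+\Gamma)\phi$ satisfies
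$$(\chi,\Gamma\chi)=2+o(1),\qquad\|T\chi\|^2=2\lambda^2+o(\delta).$$
On the other hand, $T^2-2Z=(a-b)^2\ge0$ and $Z=8\tan(B/2)\Gamma$. Hence
$$\lambda^2\ge8B(1-o(1))\ge45\delta .$$
This contradicts $\lambda\le6.5\sqrt\delta$. ∎

Define
$$F(B)=\mu\delta-\tfrac12\tau\max(|T_B|,\mu),\qquad n(B)=\tau\,\mathbf 1(T_B>\mu).$$

**Lemma 5.2.** *For small $\delta$, we have $|F''(B)|\lesssim\delta^{-1/2}$ and $n(B)=\frac12-r\delta$.*

*Proof.* By Lemma 5.1, we may replace $\max(|\lambda|,\mu)$ by a smooth even function $g$ that agrees with it on the spectrum and satisfies
$$|g^{(k)}(\lambda)|\lesssim(\sqrt\delta+|\lambda|)^{1-k}\qquad(k\ge1).$$
Decompose the Fourier series of $g(4\cos\vartheta)$ into smooth dyadic blocks. This writes $g=\sum_{j\ge0}g_j$, where $g_j$ is a polynomial of degree at most $2^{j+1}$. For $j\ge1$ the dyadic kernels decay rapidly and annihilate polynomials. Taylor's formula then gives
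$$|g_j(\lambda)|\lesssim2^{-j}\big(1+2^j(\sqrt\delta+|\lambda|)\big)^{-9}\qquad(|\lambda|\le4),$$
and the same bound is trivial for $j=0$.

The function $F_j(B')=\tau g_j(T_{B'})$ is a trigonometric polynomial of degree at most $4^j$. By (4.8), for every $B'$,
$$|F_j(B')|\lesssim2^{-j}(1+2^j\sqrt\delta)^{-6}(4^{-j}+|B'|).$$
It is reproduced by convolution with a fixed Schwartz kernel rescaled to width $4^{-j}$. Differentiating the kernel twice gives
$$|F_j''(B)|\lesssim2^j(1+2^j\sqrt\delta)^{-4}.$$
Summing over $j$ proves the first claim. The same argument, applied to a smooth step function, shows that $n$ is $C^1$.

The second claim is an instance of gap labelling. Put $\alpha=1/2+B/2\pi$. At $\alpha=p/q$, the Bloch matrices have size $q$, so $n\in q^{-1}\mathbb Z$. The difference quotient of $n$ between two consecutive convergents of an irrational $\alpha$ is therefore an integer. Hence the continuous function $dn/d\alpha$ is a constant integer.

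By Proposition 4.5, $n=\frac12-r\delta+o(\delta)$, so this integer is $-1$. The constant $n+\alpha$ lies in $q^{-1}\mathbb Z$ for all large primes $q$. It is thus an integer, and it must equal $1$. ∎

### 5.3 The cusp

The expression maximized in (2.1) is concave in the chemical potential. By Lemmas 5.1 and 5.2, it is affine on $[\sqrt\delta,6.5\sqrt\delta]$, with slope $\delta(1-r)$. Evaluating it at $\mu\pm2\sqrt\delta$ gives
$$e(T_B,\nu)\ge F(B)+2\delta^{3/2}|r-1|,\qquad e(T_{2\pi\delta},\nu)=F(2\pi\delta).\tag{5.1}$$

Let $u_\delta(r)=\delta^{-3/2}\big(F(2\pi r\delta)-e_0\big)$. Proposition 4.5 gives
$$u_\delta(r)\to c_*r^{3/2}+M_*(1-r).$$
By the choice of $M_*$, the limit has zero derivative at $r=1$. By Lemma 5.2, the second derivatives $u_\delta''$ are uniformly bounded. Hence $u_\delta'(1)\to0$, and there is $r_0\in(0,0.1)$ such that, for small $\delta$,
$$|u_\delta(r)-u_\delta(1)|\le|r-1|\qquad(|r-1|\le r_0).$$
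Combining this with (5.1), we obtain
$$e(T_B,\nu)-e(T_{2\pi\delta},\nu)\ge\delta^{3/2}|r-1|\qquad(|r-1|\le r_0).$$
Together with Subsection 5.1, this shows that the minimizers are exactly $B=\pm2\pi\delta$. Their fluxes are $\pi\pm2\pi\delta=\mp2\pi\nu$ modulo $2\pi$. ∎

## References

1. Y. Aharonov, A. Casher, Phys. Rev. A **19** (1979), 2461.
2. M. Aizenman, S. Warzel, *Random Operators*, AMS, 2015.
3. S. Bachmann, L. Goller, M. Porta, *Anyons in the π-flux phase of fermionic matter coupled to a $\mathbb Z_2$-gauge field*, arXiv:2508.21502.
4. J. Bellissard, C. J. Camacho, A. Barelli, F. Claro, J. Phys. A **30** (1997), L707.
5. D. Brydges, J. Fröhlich, E. Seiler, Ann. Phys. **121** (1979), 227.
6. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Chapter XIII, Wiley, 1971.
7. J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, Commun. Math. Phys. **62** (1978), 1.
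8. L. Goller, M. Porta, *Stability of the π-flux phase for $\mathbb Z_2$ lattice gauge theory coupled to fermionic matter*, J. Stat. Phys. **193** (2026), 60.
9. E. M. Harrell, J. Stubbe, Trans. Amer. Math. Soc. **349** (1997), 1797.
10. Y. Hasegawa, P. Lederer, T. M. Rice, P. B. Wiegmann, Phys. Rev. Lett. **63** (1989), 907.
11. B. Helffer, J. Sjöstrand, *Analyse semi-classique pour l'équation de Harper II*, Mém. Soc. Math. France **40** (1990).
12. M. Kohmoto, Y. Hatsugai, Phys. Rev. B **41** (1990), 9527.
13. E. H. Lieb, *Flux phase of the half-filled band*, Phys. Rev. Lett. **73** (1994), 2158.
14. N. Macris, B. Nachtergaele, *On the flux phase conjecture at half-filling: an improved proof*, J. Stat. Phys. **85** (1996), 745.
15. J. A. Mingo, A. Nica, J. Combin. Theory Ser. A **84** (1998), 55.
16. R. Rammal, J. Bellissard, J. Phys. France **51** (1990), 1803 and 2153.
17. *Lieb's optimal flux problem at quarter filling on the square lattice*, arXiv:2612.30156.
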